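\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\M{\mathcal{M}}
\def\I{\mathcal{I}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rotating Eshelby inclusions]
{Subharmonicity and the strong Eshelby conjecture\\ for rotating inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 74B05; Secondary 31B05, 31B20, 35R35}
\keywords{Eshelby conjecture, subharmonic function, focal ellipse}

\begin{abstract}
We show that a uniformly strained inclusion in an isotropic elastic solid is an
ellipsoid as soon as its closure contains the focal disc of the ellipsoid with
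the same centroid and covariance. The inclusion may rotate, and no regularity is
assumed. The theorem applies to a range of eigenstrains which contains all the
volume-preserving ones, and in which the strong Eshelby conjecture was recently
proved by H.~Mortazavi for inclusions that do not rotate. In the interior of this
range we deduce that every ellipsoid is isolated in measure from all possible
counterexamples, and that the conjecture holds for inclusions of bounded
diameter-to-volume ratio whose rotation is small. These results are partial:
the conjecture for arbitrary rotating inclusions is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

Let an \textit{inclusion}, that is, a nonempty bounded connected open set
$\Omega\subset\R^3$, undergo a uniform eigenstrain $\varepsilon^*\ne0$ inside an
infinite isotropic solid. The displacement $u$ is the solution of
\begin{equation}\label{lame}
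\dv \mathbb{C}\bigl(e(u)-\varepsilon^*\chi_\Omega\bigr)=0,\qquad u(\infty)=0.
\end{equation}
Here $e(u)$ is the symmetric gradient and
$\mathbb{C}\varepsilon=2\mu(\varepsilon+\frac{\nu}{1-2\nu}(\tr\varepsilon)I)$,
with $\mu>0$ and $-1<\nu<\frac12$. We call $\Omega$ \textit{uniformly strained}
if $e(u)$ is constant in $\Omega$. Then $\curl u$ is constant in $\Omega$ too,
and the inclusion \textit{rotates} if this constant is not zero.

Eshelby \cite{E57} found that ellipsoids are uniformly strained, and conjectured
in \cite{E61} that no other shape is. When uniformity is assumed for all
$\varepsilon^*$, this was proved by Kang and Milton \cite{KM} and by Liu
\cite{Liu}. The \textit{strong} conjecture assumes it for one $\varepsilon^*$
only. If the eigenvalues of $\varepsilon^*$ are all equal or all distinct, it
follows from the theorem of Dive and Nikliborc on Newtonian potentials, see
\cite{ACK}. What is left is the case
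\begin{equation}\label{strain}
\varepsilon^*=\operatorname{diag}(\alpha,\alpha,\beta),\qquad \alpha\ne\beta,
\end{equation}
which we assume from now on. The problem then depends on the single number
$$
\gamma=\frac{\alpha+\nu\beta}{\alpha-\beta}.
$$

Constrained versions of this case were obtained in \cite{YHW}. The present state
of the problem is described by Mortazavi \cite{Mo}, whose parameter is
$c=-2\gamma$ and from whom we quote the work of Song and of Zhang and Cui. Song
proved the conjecture for $\gamma\ge1$ and for $\gamma\le-\frac12$. Mortazavi
proved it for $0\le\gamma<1$ when the inclusion does not rotate. Zhang and Cui
proved it for small perturbations of spheroids with axis $e_3$, of generic
ellipsoids and, when $\gamma=0$, of all ellipsoids. Two cases are listed as open
in \cite{Mo}: rotating inclusions for $0\le\gamma<1$, and the range
$-\frac12<\gamma<0$.

This paper concerns the first of them. It includes the volume-preserving
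eigenstrains $\beta=-2\alpha$, for which $\gamma=(1-2\nu)/3$.

Given a bounded measurable set $A$ of positive measure, let $b$ be its centroid
and put
$$
S=\frac{5}{|A|}\int_A(x-b)\otimes(x-b)\,dx .
$$
Let $s_1\ge s_2\ge s_3>0$ be the eigenvalues of $S$, and let $\B$ be the open
unit ball. We write
\begin{equation}\label{EF}
E(A)=b+S^{1/2}\,\B,\qquad F(A)=b+(S-s_3I)^{1/2}\,\overline{\B}.
\end{equation}
The ellipsoid $E(A)$ has the same centroid and covariance as $A$. The set $F(A)$
is its \textit{focal disc}. It is a compact subset of $E(A)$: a plane elliptic
disc, a segment or a point. When we conclude that a set \textit{is an
ellipsoid}, we mean up to a null set.

\begin{thm}\label{th:focal}
Let $\gamma\ge0$ and let $\Omega$ be a uniformly strained inclusion. If
$F(\Omega)\subset\overline\Omega$, then $\Omega$ is an ellipsoid.
\end{thm}

The hypothesis is also necessary, and it involves only a set of dimension at
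most two. It holds, for example, if $\overline\Omega$ contains the closed ball
of radius $\sqrt{s_1-s_3}$ about its centroid. Elsewhere $\Omega$ may have
cavities, handles and an arbitrary boundary.

For $\gamma>0$ the same method gives two results in which no containment is
assumed. The first is local rigidity at \textit{every} ellipsoid, whatever its
axes and orientation, with closeness measured by volume only.

\begin{thm}\label{th:isolated}
Let $\gamma>0$ and let $E$ be an ellipsoid. There is $\delta=\delta(E,\gamma)>0$
such that every uniformly strained inclusion $\Omega$ with
$|\Omega\triangle E|<\delta$ is an ellipsoid.
\end{thm}

The second extends the theorems of Mortazavi and Song, on which its proof
relies. It does not assume that $\Omega$ is close to an ellipsoid.

\begin{thm}\label{th:rotation}
Let $0<\gamma_0<1$ and $L>0$. There is $\delta=\delta(\gamma_0,L)>0$ with the
following property. Let $\gamma\ge\gamma_0$, and let $\Omega$ be a uniformly
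strained inclusion with $(\diam\Omega)^3\le L|\Omega|$. If either
$$
|\curl u|\le\delta|\alpha-\beta|\ \text{ in }\Omega,\qquad\text{or}\qquad
\gamma\ge1-\delta,
$$
then $\Omega$ is an ellipsoid.
\end{thm}

We do not settle the rotating case in full, and we prove nothing for
$-\frac12<\gamma<0$. Section~\ref{sec:final} says what is missing.

The potential that governs the problem is biharmonic, not harmonic, outside the
inclusion. Our main observation is that its difference from its interior
polynomial is nevertheless subharmonic in all of $\R^3$. The mean of this
difference over an ellipsoid can therefore be estimated from its values on the
focal disc.

\section{The main inequality}

\subsection{The scalar problem}
Let
$$
\Gamma(x)=\frac1{4\pi|x|},\qquad
K_\gamma(x)=\frac{\partial_3^2|x|}{8\pi}+\gamma\,\Gamma(x)
=\frac{x_1^2+x_2^2}{8\pi|x|^3}+\frac{\gamma}{4\pi|x|}.
$$
With the convention $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ we have
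\begin{equation}\label{symbol}
\widehat{K}_\gamma(\xi)=\frac{m(\xi/|\xi|)}{|\xi|^2},\qquad
m(\omega)=\omega_3^2+\gamma .
\end{equation}
For a bounded measurable function $f$ with compact support put $N_f=\Gamma*f$ and
$V_f=K_\gamma*f$. If $f=\chi_A$, we write $N_A$ and $V_A$. By the
Calder\'on--Zygmund inequality both potentials lie in $W^{2,q}_{\rm loc}$ for
all $q<\infty$, so they are of class $C^1$. Since $\Delta|x|=8\pi\Gamma$,
\begin{equation}\label{laplace}
\Delta N_f=-f,\qquad \Delta V_f=\partial_3^2N_f-\gamma f .
\end{equation}
We shall often use the fact that two Sobolev functions which agree a.e.\ on a
measurable set have equal gradients a.e.\ on that set \cite[Lemma~7.7]{GT}.

A bounded measurable set $A$ with $|A|>0$ will be called a
\textit{$\gamma$-solution} if there are polynomials $a$ and $p$, with
$\deg a\le1$ and $\deg p\le2$, such that
\begin{equation}\label{system}
\partial_3N_A=a,\qquad V_A=p\qquad\text{a.e. on }A.
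\end{equation}
This property is invariant under translations and dilations, and these do not
change the vector $\nabla a$. The following reduction is known, see
\cite[Lemma~2.1]{Mo}.

\begin{lem}\label{lem:reduction}
A uniformly strained inclusion $\Omega$ is a $\gamma$-solution, and
\begin{equation}\label{curl}
\curl u=2(\alpha-\beta)\,(\partial_2a,\,-\partial_1a,\,0)\qquad\text{in }\Omega.
\end{equation}
\end{lem}

\begin{proof}
We have
$$
\mathbb{C}\varepsilon^*=\frac{2\mu(\alpha+\nu\beta)}{1-2\nu}\,I
+2\mu(\beta-\alpha)\,e_3\otimes e_3 .
$$
The solution of (\ref{lame}) is the convolution of
$-\dv(\chi_\Omega\mathbb{C}\varepsilon^*)$ with Kelvin's matrix
$\mu^{-1}\bigl(\delta_{ij}\Gamma-\partial_i\partial_j|x|/(16\pi(1-\nu))\bigr)$.
This gives
\begin{equation}\label{displ}
u=\frac{\beta-\alpha}{1-\nu}\,\nabla V_\Omega
-2(\beta-\alpha)\,\partial_3N_\Omega\;e_3 .
\end{equation}
Hence, in $\Omega$,
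\begin{align*}
\curl u&=2(\alpha-\beta)\,(\partial_2\partial_3N_\Omega,\,
-\partial_1\partial_3N_\Omega,\,0),\\
\dv u&=\frac{\alpha-\beta}{1-\nu}\bigl((1-2\nu)\,\partial_3^2N_\Omega+\gamma\bigr).
\end{align*}
A field with constant strain is affine on a connected open set. So
$\nabla\partial_3N_\Omega$ is constant in $\Omega$, and then $\nabla V_\Omega$ is
affine there by (\ref{displ}).
\end{proof}

To a $\gamma$-solution $A$ we attach the function
$$
U=V_A-p,
$$
defined in all of $\R^3$. It is continuous and vanishes a.e.\ on $A$. We also
need the energy
\begin{equation}\label{energy}
\I(f)=\int f\,V_f\,dx
=\frac1{(2\pi)^3}\int\frac{m(\xi/|\xi|)}{|\xi|^2}\,|\widehat f(\xi)|^2\,d\xi
\end{equation}
of a real bounded function with compact support. If $\gamma\ge0$, then $m>0$
almost everywhere, and so $\I(f)>0$ unless $f=0$ a.e.

\begin{thm}\label{th:main}
Let $\gamma\ge0$ and let $A$ be a $\gamma$-solution. Put $E=E(A)$ and
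$\rho=\frac{|A|}{|E|}\chi_E$. Then
\begin{equation}\label{main}
\I(\chi_A-\rho)\le-\frac{|A|}{|\B|}\int_{\B}U\bigl(b+(S-s_3I)^{1/2}y\bigr)\,dy .
\end{equation}
In particular, if $U\ge0$ on $F(A)$, then $A$ is an ellipsoid.
\end{thm}

\subsection{Integrals over ellipsoids}
We need two known properties of ellipsoids, and include their short proofs. The
first is the variational inequality that makes a uniform ellipsoid an
equilibrium measure in a quadratic external field; for kernels of the form
$K_\gamma$ compare \cite{CMM}.

\begin{lem}\label{lem:ellipsoid}
Let $\gamma\ge0$, let $E$ be an open ellipsoid and $\rho=\theta\chi_E$ with
$\theta>0$. Then $V_\rho=p_\rho+U_\rho$, where $p_\rho$ is a quadratic polynomial
with negative definite Hessian, $U_\rho\ge0$ in $\R^3$, and $U_\rho=0$ on $E$.
\end{lem}

\begin{proof}
Denote by $Rf(\omega,t)$ the integral of $f$ over the plane $x\cdot\omega=t$.
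For $f\in C_0^\infty$, Fourier inversion in polar coordinates and (\ref{symbol})
give
\begin{equation}\label{radon}
V_f(x)=\frac1{8\pi^2}\int_{|\omega|=1}m(\omega)\,Rf(\omega,x\cdot\omega)\,d\omega .
\end{equation}
We may assume that $E$ is centered at the origin. If $h=h(\omega)$ is its support
function, then
$$
R\rho(\omega,t)=\frac{3\theta|E|}{4h^3}\,(h^2-t^2)_+ .
$$
This function is uniformly continuous, so (\ref{radon}) extends to $f=\rho$ by
mollification. Now substitute
$$
(h^2-t^2)_+=(h^2-t^2)+(t^2-h^2)_+ .
$$
The first term produces $p_\rho$ and the second produces $U_\rho$. The stated
properties follow, because $m>0$ a.e.\ and $|x\cdot\omega|\le h(\omega)$ for
$x\in E$.
\end{proof}

The second property is the subharmonic form of MacLaurin's theorem on confocal
ellipsoids; see \cite{KL} for that theorem and its history.

\begin{lem}\label{lem:confocal}
Let $S$ be a positive definite matrix with least eigenvalue $s_3$, and let $W$ be
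continuous and subharmonic in $\R^3$. Then
$$
\M(\lambda)=\int_{\B}W\bigl((S-\lambda I)^{1/2}y\bigr)\,dy
$$
is nonincreasing on $[0,s_3]$.
\end{lem}

\begin{proof}
After a rotation and a mollification, $S$ is diagonal and $W$ is smooth. For
$\lambda<s_3$ write $T=(S-\lambda I)^{1/2}=\operatorname{diag}(t_1,t_2,t_3)$.
Since $y_i=-\frac12\partial_i(1-|y|^2)$, integration by parts gives
$$
\M'(\lambda)=-\sum_{i=1}^3\int_{\B}\frac{y_i}{2t_i}\,(\partial_iW)(Ty)\,dy
=-\frac14\int_{\B}(1-|y|^2)\,(\Delta W)(Ty)\,dy\le0 .
$$
Finally, $\M$ is continuous at $s_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Let $A$ be a $\gamma$-solution and put $\kappa=-\partial_3a$. By (\ref{system}),
\begin{equation}\label{kappa}
\partial_3^2N_A=-\kappa\qquad\text{a.e. on }A .
\end{equation}
The theorem rests on two lemmas.

\begin{lem}\label{lem:monotone}
$\partial_3^2N_A\ge-\kappa$ a.e.\ in $\R^3$.
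\end{lem}

\begin{lem}\label{lem:sub}
We have $\Delta p=-\kappa-\gamma$ and
\begin{equation}\label{sub}
\Delta U\ge\gamma\,(1-\chi_A)\qquad\text{a.e. in }\R^3 .
\end{equation}
Thus $U$ is subharmonic in $\R^3$ when $\gamma\ge0$.
\end{lem}

Lemma~\ref{lem:monotone} and the argument below are due to Mortazavi
\cite[Lemma~3.1]{Mo}, who credits the case of Lipschitz domains to Ma.

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
By (\ref{kappa}) and Plancherel's theorem,
$$
\kappa|A|=\frac1{(2\pi)^3}\int\frac{\xi_3^2}{|\xi|^2}\,|\widehat\chi_A|^2\,d\xi>0 .
$$
The continuous function $v=\partial_3N_A-a$ lies in $W^{1,2}_{\rm loc}$, vanishes
a.e.\ on $A$, and satisfies $-\Delta v=\partial_3\chi_A$. For $h>0$ put
$w_h(x)=v(x+he_3)-v(x)$. At infinity $w_h\to\kappa h>0$, so the negative part
$w_h^-=\max(-w_h,0)$ has compact support. Testing the equation for $w_h$ with
$w_h^-$, we get
$$
\int|\nabla w_h^-|^2\,dx=\int_{A-he_3}\partial_3w_h^-\,dx-\int_A\partial_3w_h^-\,dx .
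$$
Now $w_h^-=v^+$ a.e.\ on $A-he_3$, and $w_h^-=v^-(\cdot+he_3)$ a.e.\ on $A$. Hence
$$
\int|\nabla w_h^-|^2\,dx
=\int_A\bigl[(\partial_3v^+)(x-he_3)-(\partial_3v^-)(x+he_3)\bigr]\,dx .
$$
The functions $v^\pm$ are locally absolutely continuous on almost all vertical
lines. Integration in $h$ therefore yields, for every $H>0$,
$$
\int_0^H\!\!\int|\nabla w_h^-|^2\,dx\,dh
=-\int_A\bigl[v^+(x-He_3)+v^-(x+He_3)\bigr]\,dx\le0 .
$$
So $w_h\ge0$ for almost all $h>0$, and by continuity for all $h>0$. This means
that $\partial_3v\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
By (\ref{laplace}),
$$
\Delta U=\partial_3^2N_A-\gamma\chi_A-\Delta p ,
$$
where $\Delta p$ is a constant. As $U\in W^{2,2}_{\rm loc}$ vanishes a.e.\ on
$A$, so does $\Delta U$. Together with (\ref{kappa}) this gives
$\Delta p=-\kappa-\gamma$. Thus
$$
\Delta U=(\partial_3^2N_A+\kappa)+\gamma\,(1-\chi_A),
$$
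and Lemma~\ref{lem:monotone} gives (\ref{sub}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The mean of $y\otimes y$ over $\B$ is $I/5$. Hence $\chi_A$ and $\rho$ have the
same moments of orders $0$, $1$ and $2$, and $f=\chi_A-\rho$ is orthogonal to all
polynomials of degree at most two. By Lemma~\ref{lem:ellipsoid},
$$
V_f=(p-p_\rho)+U-U_\rho .
$$
Since $U=0$ a.e.\ on $A$ and $U_\rho=0$ on $E$, it follows that
$$
\I(f)=\int f\,(U-U_\rho)\,dx=-\int_AU_\rho\,dx-\int\rho\,U\,dx
\le-\frac{|A|}{|\B|}\int_{\B}U(b+S^{1/2}y)\,dy .
$$
By Lemma~\ref{lem:sub} we may apply Lemma~\ref{lem:confocal} to $W=U(b+\cdot)$.
The inequality $\M(0)\ge\M(s_3)$ then gives (\ref{main}).

If $U\ge0$ on $F(A)$, then $\I(f)\le0$. So $\chi_A=\rho$ a.e., and $A$ differs
from $E$ by a null set.
\end{proof}

\section{Proofs of Theorems~\ref{th:focal} and~\ref{th:isolated}}

\begin{proof}[Proof of Theorem~\ref{th:focal}]
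By Lemma~\ref{lem:reduction}, $\Omega$ is a $\gamma$-solution. The continuous
function $U$ vanishes on $\overline\Omega$, hence on $F(\Omega)$, and
Theorem~\ref{th:main} applies.
\end{proof}

Theorem~\ref{th:isolated} follows from Lemma~\ref{lem:reduction} and the next
statement. We allow $\gamma$ to vary, for use in Section~\ref{sec:compact}.

\begin{prop}\label{prop:isolated}
Let $\gamma_j\to\gamma>0$, and let $A_j$ be a $\gamma_j$-solution. If
$|A_j\triangle E|\to0$ for some open ellipsoid $E$, then $A_j$ is an ellipsoid
for all large $j$.
\end{prop}

\begin{proof}
Let $E$ be centered at the origin. We may assume that all $\gamma_j$ are
positive. Write $V_j=K_{\gamma_j}*\chi_{A_j}$, let $p_j$ be the polynomial in
(\ref{system}), and put $U_j=V_j-p_j$. Let $V=K_\gamma*\chi_E$. By
Lemma~\ref{lem:ellipsoid}, $V$ agrees on $E$ with a quadratic polynomial $p$
whose Hessian is negative definite.

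\smallskip
\textit{Step 1: $p_j\to p$, and $U_j\to0$ uniformly on $E$.}
By the bathtub principle \cite[Theorem~1.14]{LL}, for any set $D$ of finite
measure and any $x$,
$$
\int_D\Gamma(x-y)\,dy\le\frac12\Bigl(\frac{3|D|}{4\pi}\Bigr)^{2/3}.
$$
Since $0\le K_{\gamma_j}\le(\gamma_j+\frac12)\Gamma$ and
$K_{\gamma_j}-K_\gamma=(\gamma_j-\gamma)\Gamma$, we obtain
$$
\eta_j:=\sup_{\R^3}|V_j-V|\to0 .
$$
The polynomial $q_j=p_j-p$ satisfies $|q_j|\le\eta_j$ a.e.\ on $A_j\cap E$. All
norms on the polynomials of degree at most two are equivalent, so with $C=C(E)$,
$$
\sup_E|q_j|\le C\int_E|q_j|\,dx
\le C|E|\,\eta_j+C|E\setminus A_j|\,\sup_E|q_j| .
$$
As $|E\setminus A_j|\to0$, this forces $q_j\to0$. On $E$ we have
$U_j=(V_j-V)-q_j$, and the claim follows.

\smallskip
\textit{Step 2: there is $\tau<1$ such that $F(A_j)\subset\tau E$ for large $j$.}
Since $V_j\ge0$, we have $p_j\ge0$ a.e.\ on $A_j$. The sets $\{p_j\ge0\}$ lie in
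a fixed ball for large $j$, because $p_j\to p$ and the Hessian of $p$ is negative
definite. Hence the moments of $A_j$ converge to those of $E$. By (\ref{EF}),
$F(A_j)\to F(E)$ in the Hausdorff metric, and $F(E)$ is a compact subset of $E$.

\smallskip
\textit{Step 3: $U_j=0$ in $\tau E$ for large $j$.}
Here we use the nondegeneracy argument for obstacle problems without a sign
condition, cf.\ \cite{CKS}. Choose $r>0$ so that the closed ball of radius $r$
about any point of $\tau E$ lies in $E$. Let $j$ be so large that
$$
\sup_E|U_j|<\frac{\gamma_jr^2}{6},\qquad |A_j\cap\tau E|>0 .
$$
Suppose that $U_j(x_0)>0$ at some $x_0\in\tau E$, and consider the open set
$$
G=\{x:\ |x-x_0|<r,\ U_j(x)>0\}.
$$
It meets $A_j$ in a null set. By (\ref{sub}), the function
$$
w(x)=U_j(x)-\frac{\gamma_j}{6}\,|x-x_0|^2
$$
is subharmonic in $G$. At each point of $\partial G$ either $U_j=0$ or
$|x-x_0|=r$, and in both cases $w\le0$. But $w(x_0)>0$, which contradicts the
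maximum principle.

Thus $U_j\le0$ in the domain $\tau E$. This subharmonic function vanishes at
some point of $\tau E$, since $|A_j\cap\tau E|>0$. By the strong maximum
principle it vanishes throughout $\tau E$.

\smallskip
By Steps 2 and 3, $U_j=0$ on $F(A_j)$ for large $j$. Theorem~\ref{th:main} now
shows that $A_j$ is an ellipsoid.
\end{proof}

\section{Compactness and small rotations}\label{sec:compact}

A weak limit of characteristic functions is in general a density with values in
$[0,1]$. For $\gamma>0$ the two equations (\ref{system}) together exclude
intermediate values.

\begin{prop}\label{prop:compact}
Let $\gamma_j\to\gamma>0$, and let $A_j$ be a $\gamma_j$-solution with
polynomials $a_j$, $p_j$. Suppose that $|A_j|=1$ and that all $A_j$ lie in one
ball. Then there is a $\gamma$-solution $A$, with polynomials $a$ and $p$, such
that along a subsequence
$$
|A_j\triangle A|\to0,\qquad a_j\to a,\qquad p_j\to p .
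$$
\end{prop}

\begin{proof}
Along a subsequence, $\chi_{A_j}\to f$ weakly$^*$ in $L^\infty$, where $f$ has
compact support, $0\le f\le1$ and $\int f\,dx=1$. The kernels $\partial_3\Gamma$,
$K_0$ and $\Gamma$ are locally integrable. Their convolutions with $\chi_{A_j}$
are therefore locally equicontinuous and converge pointwise. Hence
$$
\partial_3N_{A_j}\to\partial_3N_f,\qquad K_{\gamma_j}*\chi_{A_j}\to V_f
$$
locally uniformly.

The polynomials $p_j$ are bounded. Otherwise a subsequence of $p_j/\|p_j\|$ would
converge to a polynomial $q\ne0$ with $\int|q|f\,dx=0$, which is impossible
because $\{q=0\}$ is a null set. The same argument applies to $a_j$. So we may
assume that $a_j\to a$ and $p_j\to p$. Passing to the limit in
$$
\int\bigl(|\partial_3N_{A_j}-a_j|+|K_{\gamma_j}*\chi_{A_j}-p_j|\bigr)\,
\chi_{A_j}\,dx=0,
$$
we find that
\begin{equation}\label{limit}
\partial_3N_f=a,\qquad V_f=p\qquad\text{a.e. on }A:=\{f>0\}.
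\end{equation}

By Lemma~\ref{lem:sub}, $\Delta p_j=\partial_3a_j-\gamma_j$, and so
$\Delta p=\partial_3a-\gamma$. On the other hand, differentiating (\ref{limit})
and using (\ref{laplace}) we get
$$
\Delta p=\partial_3^2N_f-\gamma f=\partial_3a-\gamma f\qquad\text{a.e. on }A .
$$
Since $\gamma\ne0$, it follows that $f=\chi_A$. Thus $A$ is a $\gamma$-solution
with $|A|=1$, and
$$
|A_j\triangle A|=2-2\int\chi_{A_j}\chi_A\,dx\to0 .
$$
\end{proof}

We now use the following result. It is contained in \cite[Theorem~2.2]{Mo},
where the functions called $\phi$ and $\sigma-c\phi$ are our $4\pi N_A$ and
$8\pi V_A$. Case (i) is the version for measurable sets of Song's theorem.

\begin{thm}[\cite{Mo}]\label{th:known}
A $\gamma$-solution is an ellipsoid in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma\ge1$;
\item[(ii)] $\gamma\ge0$ and $\partial_1a=\partial_2a=0$.
\end{enumerate}
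\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:rotation}]
Suppose that the assertion fails for $\delta=1/j$, $j=1,2,\ldots$, and let
$\Omega_j$ be a counterexample with parameter $\gamma_j\ge\gamma_0$. By
Lemma~\ref{lem:reduction} it is a $\gamma_j$-solution, and by
Theorem~\ref{th:known}(i) we have $\gamma_j<1$. Translate and dilate $\Omega_j$
so that it contains the origin and $|\Omega_j|=1$. Then all $\Omega_j$ lie in the
closed ball of radius $L^{1/3}$.

Pass to a subsequence with $\gamma_j\to\gamma\in[\gamma_0,1]$, and let $A$ be the
$\gamma$-solution given by Proposition~\ref{prop:compact}. One of the two
alternatives of the theorem holds for infinitely many $j$ in the subsequence. In
the first case (\ref{curl}) gives $\partial_1a=\partial_2a=0$. In the second
case $\gamma=1$. Either way $A$ is an ellipsoid, by Theorem~\ref{th:known}.
Proposition~\ref{prop:isolated} then shows that $\Omega_j$ is an ellipsoid for
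large $j$ in the subsequence, a contradiction.
\end{proof}

\begin{rem}
Propositions~\ref{prop:isolated} and~\ref{prop:compact} say that, for fixed
$\gamma>0$, the non-ellipsoidal $\gamma$-solutions of unit volume in a given ball
form a compact subset of $L^1$. The conjecture predicts that it contains no
inclusion. The constant $\delta$ in Theorem~\ref{th:rotation} comes from this
compactness and is not effective.
\end{rem}

\section{Concluding remark}\label{sec:final}

For $\gamma\ge0$, Theorem~\ref{th:main} reduces the conjecture to a sign. By
(\ref{main}), any counterexample must satisfy
$$
\int_{\B}U\bigl(b+(S-s_3I)^{1/2}y\bigr)\,dy<0 ,
$$
although $U$ is subharmonic and vanishes on $\overline\Omega$ together with its
gradient. To finish the rotating case it would be enough to prove that $U\ge0$ on
$F(\Omega)\setminus\overline\Omega$. We have not been able to do this in general.

For $-\frac12<\gamma<0$ the method does not apply. The symbol (\ref{symbol})
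changes sign, so the energy (\ref{energy}) is indefinite, and (\ref{sub}) no
longer implies that $U$ is subharmonic.

\end{document}
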